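\documentclass[prl,twocolumn,amssymb,amsmath]{revtex4-1}
\begin{document}

\newcommand{\ket}[1]{\ensuremath{\left|{#1}\right\rangle}}
\newcommand{\bra}[1]{\ensuremath{\left\langle{#1}\right|}}

\title{Quantum Simulation of Lorentz Boosts and General Changes of Spacetime Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a quantum simulator can apply an arbitrary change of spacetime coordinates to its own wavefunction, including the Lorentz boosts left out of earlier embeddings. The protocol acts on one copy of the state and uses neither the Hamiltonian nor its solution as classical data. If the new equal-time slice spans a time $T$, error $\epsilon$ is reached with total evolution time $O(T\log(1/\epsilon))$, which we prove optimal. For lattice dynamics with arbitrary time-dependent potentials, the success probability is bounded below independently of the system size on spacelike slices, flat or curved. On a chain this threshold is sharp: beyond the light cone there are dynamics for which any exact protocol has an average success probability that falls as the inverse size.
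\end{abstract}

\maketitle

A quantum simulator lets a controllable system follow the equations of a model that we wish to study~\cite{Feynman,Lloyd}. By encoding the model in a larger Hilbert space, one can also perform operations that the model itself forbids~\cite{Casanova}, as demonstrated for time reversal and charge conjugation with a trapped ion~\cite{Zhang}. Alvarez-Rodriguez, Casanova, Lamata, and Solano~\cite{AR} applied this idea to changes of reference frame. They stored $\psi(x,t)$ and $\psi(x',t')$ in one spinor, so that a Pauli gate exchanges them and correlations between frames become ordinary observables. Their method was later adapted to ion traps~\cite{Cheng} and extended to Rindler coordinates~\cite{Sabin}.

All these changes of frame leave the initial time slice in place. If $t'$ depends on $x$, the initial spinor contains values of $\psi$ at many times, which are what the simulation was meant to find. For this reason, Ref.~\cite{AR} excluded Lorentz boosts and regarded the linear maps with $t'\propto t$ as the largest class available without knowing the solution. Boosts can be written down for particular covariant models, such as free particles~\cite{Apadula} and certain quantum walks~\cite{Arrighi}, but those constructions rely on the form of the dynamics. Can a simulator boost its own state when that dynamics is unknown?

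In this Letter, we show that it can, and we determine the cost. First, we give a protocol for any transformation that samples the wavefunction at prescribed events. Given a tight bound on the norm of the transformation, its success probability is within a constant factor of the largest one allowed by quantum mechanics. Second, we bound that norm for driven lattice models and find a sharp threshold at the light cone. Third, we prove that the evolution time of the protocol is optimal. All results hold in finite dimension, with constants independent of that dimension, and we set $\hbar=1$.

We begin with a linear map $t'=\alpha_{00}t+\alpha_{01}x$, $x'=\alpha_{10}t+\alpha_{11}x$. At fixed $t$, and for $\alpha_{11}\neq0$, the events $(t',x')$ form a line of slope $\beta=\alpha_{01}/\alpha_{11}$. Reference~\cite{AR} treats $\beta=0$, whereas a boost with velocity $v$ has $\beta=-v/c^2$. Take a finite lattice with a finite internal space at each site, and label each output by the site that is read. The remaining relabeling of space is known and does not involve the dynamics. The transformed wavefunction is then $W\psi$, where
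\begin{equation}\label{slice}
(W\psi)_x=\big[U(\tau_x,0)\psi\big]_x .
\end{equation}
Here $\psi$ is the normalized state at the present time $0$, $U$ is the propagator of $H(t)$, and $\tau_x$ is the time at which site $x$ is read. A nonlinear function $\tau$ describes a curved slice. We call $W$ the {\it slice operator}.

In general $W$ is not unitary, so success must be heralded by an ancilla measurement. We say that a circuit {\it realizes} $W/\nu$ with error $\epsilon$ if its heralded action is within $\epsilon$ of $W/\nu$ in operator norm. An exact realization requires $\nu\geq\|W\|$ and succeeds with probability $\|W\psi\|^2/\nu^2$.

Our protocol covers a wider class of operators,
\begin{equation}\label{general}
W=\sum_{n=0}^{m}C_n\,U(t_n,0),\qquad t_n=t_0+nh,
\end{equation}
where the $C_n$ are known contractions with mutually orthogonal ranges and $m\geq1$. For Eq.~(\ref{slice}), $C_n$ projects on the sites with $\tau_x=t_n$. Any list of distinct lattice events can be sampled in this way. This includes $\alpha_{11}=0$, where one site is read at many times. Times that do not lie on a common grid are rounded, with an error that vanishes as $h\to0$. Let $T$ be the length of the shortest interval containing $0$ and all $t_n$, and put $N=m+1$. We first run the simulator to $t_0$, which takes time at most $T$, and from there on we take $t_0=0$.

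The dynamics enters only through the steps $U_n=U(t_n,t_{n-1})$ and their inverses, selected coherently by a {\it clock} register. Each call costs evolution time $h$. For static $H$, the time-parity Hamiltonian $\sigma_x\otimes H$ of Ref.~\cite{AR} provides all that is needed. Indeed, two half steps give $e^{-iHh}$, $I$, or $e^{iHh}$ when the extra qubit is successively in the $\sigma_x$ eigenstates $++$, $+-$, or $--$.

Our first result is the following. {\it Given a bound $B\geq\max(1,\|W\|)$, a circuit independent of $H$ realizes $W/(4B)$ with error $\epsilon\leq1/2$, using $O(N\log(1/\epsilon))$ calls and $O(\log N)$ ancillas besides those needed for the $C_n$. The total evolution time is $O(T\log(1/\epsilon))$, whatever the values of $h$ and $\|H\|$.} For comparison, preparing a uniform superposition of all times and postselecting the wanted events only realizes $W/\sqrt N$. For a boost on a chain, $N$ is the number of sites.

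To prove this, we write the evolution as a padded linear system~\cite{Berry} and rescale one of its blocks, following the block preconditioning of Low and Su~\cite{LowSu} (see also Ref.~\cite{DalzellSu}). The step specific to our problem is the estimate~(\ref{tail}) below. Since $\|W\|\leq\sqrt N$, we may assume $B\leq\sqrt N$. Extend the clock to $-m\leq n\leq m$, with $U_n=I$ for $n\leq0$ and $C_n=0$ for $n<0$. The {\it enlarged space} consists of pairs $(\chi,b)$, where $\chi=(\chi_n)$ holds one system vector for each clock value and $b$ is an output vector. Define $M(\chi,b)=(f,g)$ by
\begin{equation}\label{M}
f_n=\chi_n-U_n\chi_{n-1},\qquad
g=\frac{B}{\sqrt N}\,b-\sum_nC_n\chi_n,
\end{equation}
with $\chi_{-m-1}=0$. Writing $U_{n,k}$ for the propagator from clock value $k$ to $n$, the inverse is
\begin{equation}\label{Minv}
\chi_n=\sum_{k\leq n}U_{n,k}f_k,\qquad
b=\frac{\sqrt N}{B}\Big(g+\sum_nC_n\chi_n\Big).
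\end{equation}

There are fewer than $2N$ clock values, so $\|\chi\|\leq2N\|f\|$. Because the ranges of the $C_n$ are orthogonal, each partial sum $W_k=\sum_{n\geq k}C_nU_{n,0}$ is $W$ followed by a projector. Hence $\|W_k\|\leq B$, and
\begin{equation}\label{tail}
\Big\|\sum_nC_n\chi_n\Big\|=\Big\|\sum_kW_kU_{0,k}f_k\Big\|\leq B\sqrt{2N}\,\|f\|.
\end{equation}
This gives $\|b\|\leq\sqrt N\|g\|+\sqrt2N\|f\|$, so that $\|M^{-1}\|\leq\sqrt7N<3N$. Now spread the input over the idle clock values, taking $f_n=\psi/\sqrt N$ for $n\leq0$ and all other components zero. This is an isometry, and Eq.~(\ref{Minv}) yields $\chi_n=\sqrt NU_{n,0}\psi$ for $n\geq0$. Therefore
\begin{equation}\label{out}
b=\frac{N}{B}\,W\psi .
\end{equation}

The matrix $M$ is a sum of three contractions: a diagonal one, the clock shift carrying $U_n$, and the readout $\chi\mapsto\sum_nC_n\chi_n$. A linear combination of unitaries~\cite{ChildsWiebe} thus realizes $M/3$ with one call. Its singular values lie in $[\delta,1]$, with $\delta=1/(9N)$.

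We use two results of Ref.~\cite{GSLW}. By Corollary 69 there, some real odd polynomial $q$ of degree $O(\delta^{-1}\log(1/\epsilon))$ satisfies $|q|\leq1$ on $[-1,1]$ and $|q(z)-3\delta/(4z)|\leq\epsilon$ on $[\delta,1]$. By Corollary 18, any real odd polynomial bounded in this way can be applied to the singular values of a realized matrix, with one extra qubit and a number of uses of the circuit and its inverse equal to the degree. Applying $q$ to $M^\dagger/3$ realizes $M^{-1}/(4N)$ with error $\epsilon$. We feed in the spread input and herald the output block. By Eq.~(\ref{out}) this realizes $W/(4B)$, which proves the claim.

The spinor of Ref.~\cite{AR} is now available for a tilted or curved slice. With $\psi'=W\psi$, it reads
\begin{equation}\label{spinor}
\Psi=\frac12\begin{pmatrix}\psi+\psi'\\ \psi-\psi'\end{pmatrix}
=\frac{\ket{+}\psi+\ket{-}W\psi}{\sqrt2}.
\end{equation}
The map $\psi\mapsto\Psi$ is itself of the form~(\ref{general}), with norm at most $B$, so our circuit prepares it at any moment of a simulation. The gate $\sigma_z$ then changes the frame, and $\bra{\Psi}(\sigma_z-i\sigma_y)\otimes O\ket{\Psi}=\bra{\psi}O\ket{\psi'}$ gives the correlations, exactly as in the Galilean case.

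It remains to find $B$ without knowing the solution, and to ensure that $W\psi$ is not small. Let $H_{xy}(t)$ be the blocks of a piecewise continuous Hamiltonian, with $\|H_{xy}(t)\|\leq J_{xy}=J_{yx}$ for $x\neq y$. The on-site blocks are unrestricted.

Our second result concerns the operator~(\ref{slice}). {\it For a flat slice $\tau_x=\tau_0+\beta\cdot x$ on a finite subset of $\mathbb Z^d$, with $J_{x,x+r}\leq J_r=J_{-r}$, put $\kappa=\sum_rJ_r|\beta\cdot r|$. If $\kappa<1$, then}
\begin{equation}\label{flat}
\frac{1-\kappa}{2}\leq W^\dagger W\leq\frac1{1-\kappa}.
\end{equation}
{\it For an arbitrary slice on any finite graph, suppose that $\sum_{y\neq x}J_{xy}\leq J$ and that $|\tau_x-\tau_y|\leq\Delta$ whenever $J_{xy}\neq0$. If $\kappa=J\Delta<1$, then}
\begin{equation}\label{curved}
\frac{(1-\kappa)^2}{18}\leq W^\dagger W\leq\frac9{(1-\kappa)^2}.
\end{equation}

On a chain with unit spacing and nearest-neighbor hopping at most $c/2$, both conditions say that the slope stays below $1/c$, that is, that the slice is spacelike. An example is the lattice Dirac equation, $H_{x,x\pm1}=\mp ic\sigma_z/2$, with any time-dependent mass, potential, and gauge phases. A Lorentz boost has $\kappa=|v|/c$. Thus every subluminal boost succeeds on every input with probability at least $(1-|v|/c)^2/32-O(\epsilon)$, however long the chain is.

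The proof is a flux argument. For relativistic wave equations and covariant walks, the flux through a spacelike surface is a local quadratic form of the wavefunction on that surface~\cite{Lienert,Arrighi}. Here it involves neighboring slices, and we must control these as well. For static $H$, the invertibility of $W$ is related to the Virozub--Matsaev theory~\cite{VM} of the operator function $z-e^{-iz\tau}He^{iz\tau}$. The argument below gives explicit constants and allows arbitrary driving.

We consider two kinds of solution. The {\it free} one is $u(t)=U(t,0)\psi$. The {\it driven} one is
\begin{equation}\label{driven}
u(t)=\sum_{y:\,\tau_y<t}U(t,\tau_y)f_y ,
\end{equation}
where $f_y$ is the component at site $y$ of an arbitrary vector $f$. It vanishes at early times, and its component $u_x$ jumps by $f_x$ at $t=\tau_x$. At late times it equals $U(t,0)W^\dagger f$, so the jumps of all the $|u_x|^2$ add up to $E=\|W^\dagger f\|^2$. In both cases define $w_x(s)=u_x(\tau_x+s)$ and the bounded function $F(s)=\|w(s)\|^2$. The free solution has $F(0)=\|W\psi\|^2$. The driven one has $f=w(0^+)-w(0^-)$, whence
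\begin{equation}\label{jump}
\|f\|^2\leq2\big[F(0^+)+F(0^-)\big].
\end{equation}

Between jumps, $\partial_t|u_x|^2=\sum_{y\neq x}j_{xy}$, where $j_{xy}=2\,{\rm Im}\,(u_x^\dagger H_{xy}u_y)=-j_{yx}$. Integrate this from an early time up to $\tau_x+s$ and sum over $x$. By antisymmetry, each bond leaves only the integral of $j_{xy}$ between $\tau_y+s$ and $\tau_x+s$. Since $|j_{xy}|\leq J_{xy}(|u_x|^2+|u_y|^2)$, we obtain
\begin{equation}\label{flux}
|F(s)-F_0(s)|\leq\sum_{x}\sum_{y\neq x}J_{xy}\bigg|\int_s^{s+\tau_y-\tau_x}\!|w_x(s')|^2ds'\bigg|.
\end{equation}
Here $F_0=1$ for the free solution. For the driven one, $F_0=E$ when $s>0$ and $F_0=0$ when $s<0$.

For a flat slice, the right-hand side is at most
\begin{equation}
\sum_rJ_r\bigg|\int_s^{s+\beta\cdot r}F(s')\,ds'\bigg|=(k*F)(s),
\end{equation}
where $k$ is even and nonnegative and has integral $\kappa$. The free solution thus obeys $\sup F\leq1+\kappa\sup F$, which is the upper bound in Eq.~(\ref{flat}). For the driven one, $G(s)=F(s)+F(-s)$ obeys $G\leq E+k*G$ for $s\neq0$, so that
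\begin{equation}\label{G}
F(0^+)+F(0^-)\leq\frac{E}{1-\kappa}.
\end{equation}
Together with Eq.~(\ref{jump}), this gives $WW^\dagger\geq(1-\kappa)/2$. As $W$ is a square matrix, $W^\dagger W$ has the same spectrum, and Eq.~(\ref{flat}) follows.

For a curved slice, let $\lambda=1-\kappa$, $\mu=\lambda/\Delta$, and ${\cal I}=\int e^{-\mu|s|}F(s)\,ds$. Multiply Eq.~(\ref{flux}) by $e^{-\mu|s|}$ and integrate. The integral of this weight over an interval of length at most $\Delta$ with an endpoint at $s'$ is at most $e^{-\mu|s'|}(e^\lambda-1)/\mu$. The right-hand side therefore contributes at most
\begin{equation}
\kappa\,\frac{e^\lambda-1}{\lambda}\,{\cal I}\leq\kappa\Big(1+\frac{3\lambda}4\Big){\cal I}\leq\Big(1-\frac\lambda4\Big){\cal I}.
\end{equation}
It follows that ${\cal I}\leq(4/\lambda)\int e^{-\mu|s|}F_0\,ds$. This equals $8\Delta/\lambda^2$ in the free case and $4\Delta E/\lambda^2$ in the driven one. At $s=0^\pm$, the right-hand side of Eq.~(\ref{flux}) is at most $J\int_{-\Delta}^{\Delta}F\leq Je^\lambda{\cal I}$. Using $\kappa e^{1-\kappa}\leq1$, we find $F(0)\leq9/\lambda^2$ for the free solution and $F(0^+)+F(0^-)\leq9E/\lambda^2$ for the driven one. Equation~(\ref{curved}) follows as before.

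We now show that the light cone is the true boundary, by building a packet that travels along the slice. Take the chain $-L\leq x\leq L$ and $\tau_x=\beta x$, with $\beta>0$ and $\kappa=c\beta$. For any $\mu>0$, put $\bar v=(2c/\mu)\tanh(\mu/2)$ and
\begin{equation}
R_x(t)=\frac1{1+e^{\mu(x-\bar vt)}},\qquad -L\leq x<L,
\end{equation}
with $R_{-L-1}=1$ and $R_L=0$. The amplitudes $a_x=\sqrt{R_{x-1}-R_x}$ are positive and normalized. Choose hoppings $H_{x+1,x}=i\Omega_x=-H_{x,x+1}$, with $\Omega_x=\dot R_x/(2a_xa_{x+1})$. Differentiating $a_x^2$ gives $\dot a_x=\Omega_{x-1}a_{x-1}-\Omega_xa_{x+1}$, so $a$ solves the Schr\"odinger equation exactly. In terms of $\eta_x=\cosh[\mu(x-\bar vt)/2]$,
\begin{equation}\label{profile}
\dot R_x=\frac{\mu\bar v}{4\eta_x^2},\qquad a_x^2\geq\frac{\sinh(\mu/2)}{2\eta_{x-1}\eta_x}.
\end{equation}
Since $\eta_{x-1}\eta_{x+1}\leq\eta_x^2\cosh^2(\mu/2)$, the hoppings are admissible: $0\leq\Omega_x\leq(\mu\bar v/4)\coth(\mu/2)=c/2$.

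If $\kappa>1$, we can choose $\mu$, depending only on $\kappa$, so that $\bar v=1/\beta$. Then $\eta_x=1$ at $t=\tau_x$, and
\begin{equation}\label{timelike}
\|W\|^2\geq\tfrac12(2L+1)\tanh(\mu/2).
\end{equation}
This has the largest possible order, because $\|W\|^2$ never exceeds the number of sites. If $\kappa\leq1$, put $\omega=1-\bar v\beta>0$. Use $\eta_{x-1}\leq e^{\mu/2}\eta_x$ in Eq.~(\ref{profile}), together with $\sum_{x\in\mathbb Z}{\rm sech}^2(\mu\omega x/2)\geq4/(\mu\omega)-1$, to get
\begin{equation}
\liminf_{L\to\infty}\|W\|^2\geq(1-e^{-\mu})\Big(\frac1{\mu\omega}-\frac14\Big).
\end{equation}
As $\mu\to0$ this tends to $1/(1-\kappa)$, or to infinity if $\kappa=1$. The upper bound in Eq.~(\ref{flat}) is therefore the best possible.

Each row of the matrix~(\ref{slice}) is a unit vector. On the maximally mixed input, an exact realization thus succeeds with probability $1/\nu^2\leq1/\|W\|^2$. In the worst case over chains, the best such probability is exactly $1-\kappa$ for spacelike flat slices, and our protocol attains $(1-\kappa)/16$ up to its error. For timelike slices it is of order $1/L$, even for a protocol that knows $H$.

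Inside the light cone, the two-sided bound has further uses. One is a nearly deterministic boost, given by the unitary $V=(WW^\dagger)^{-1/2}W$. For a flat slice and $B^2=1/(1-\kappa)$, the singular values of $W/(4B)$ exceed $(1-\kappa)/6$. By Lemma 25 of Ref.~\cite{GSLW}, a bounded odd polynomial of degree $D=O((1-\kappa)^{-1}\log(1/\epsilon))$ maps them all to within $\epsilon$ of $1$. By Lemma 22 there, an error $\epsilon'$ in the underlying matrix grows to at most $4D\sqrt{\epsilon'}$. Hence $V$ is realized with error $O(\epsilon)$ and failure probability $O(\epsilon)$ in total evolution time
\begin{equation}
O\Big(\frac{T}{1-\kappa}\log^2\frac1{(1-\kappa)\epsilon}\Big).
\end{equation}

The meaning of $V$ is clearest for the massless continuum equation $i\partial_t\psi=-i\sigma_z\partial_x\psi$. There the slice $t=\beta x$ gives $(W\psi)_\pm(x)=\psi_\pm[(1\mp\beta)x]$, so that $V=(1-\beta\sigma_z)^{1/2}W$. For $\beta=\tanh\xi$, the prefactor is $e^{-\xi\sigma_z/2}/\sqrt{\cosh\xi}$. It consists of the spinor boost matrix and the Jacobian of length contraction, neither of which has to be supplied separately.

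Another use is a simpler protocol for analog devices that cannot reverse their dynamics. Let a flat slice with $\kappa<1$ lie in the future, and let the system evolve forward once. At time $\tau_x$, mix site $x$ by an angle $\vartheta\leq\pi/2$ with an empty memory site on which $H$ does not act. If $\phi_x$ is the amplitude just before this pulse, the memory ends in $\phi\sin\vartheta$. The pulses act on the system as the source $f=-(1-\cos\vartheta)\phi$, so that $\phi=W\psi+w(0^-)$, with $w$ the driven solution. Equations~(\ref{flat}) and (\ref{G}) give $\|w(0^-)\|\leq\|f\|/(1-\kappa)$. Choosing $1-\cos\vartheta=\epsilon(1-\kappa)$ with $\epsilon\leq1$, we obtain
\begin{equation}
\|\phi-W\psi\|\leq\epsilon\|\phi\|,\qquad
\|\phi\|^2\sin^2\vartheta\geq\frac{\epsilon(1-\kappa)^2}{8}.
\end{equation}
One pass of duration $T$ thus prepares the boosted state with relative error $\epsilon$. The success probability is now of order $\epsilon$, but it is still independent of the system size.

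Our third result is that the time $T\log(1/\epsilon)$ of the general protocol cannot be reduced. We allow any circuit that alternates $H$-independent unitaries with pulses $e^{-it_jZ_j\otimes H}$, where $t_j\geq0$ and $Z_j$ is a Hermitian ancilla operator with $\|Z_j\|\leq1$. This includes backward and controlled evolution, as well as measurements, which can be deferred. {\it For each $\nu\geq1$ and $T>0$, there is a flat slice of duration $T$ with the following property. For sufficiently small $\epsilon$, any circuit realizing $W/\nu$ with error $\epsilon$ for all static $H$ with $\kappa\leq1/2$ needs $t_{\rm tot}=\sum_jt_j\geq C_\nu T\log(1/\epsilon)$, where $C_\nu>0$ depends only on $\nu$.}

The proof is an analytic version of the polynomial method~\cite{Beals}. Take $\ell=\lceil2\nu^2\rceil\leq3\nu^2$ sites $x=0,\dots,\ell-1$, with $\tau_x=\beta x$ and $\beta=T/(\ell-1)$. Let $H_0$ be a Hermitian circulant matrix such that $e^{-i\beta H_0}$ is the cyclic shift and $\|H_0\|\leq\pi/\beta$. For $H=\zeta H_0$, the Cauchy--Schwarz inequality gives
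\begin{equation}
\kappa\leq2T|\zeta|\sqrt\ell\,\|H_0\|\leq2\pi\ell^{3/2}|\zeta|.
\end{equation}
Thus $\kappa\leq1/2$ for real $|\zeta|\leq\zeta_0=1/(4\pi\ell^{3/2})$.

Let $p(\zeta)$ be the heralding probability on the input $\ket0$, and set
\begin{equation}
\Gamma(\zeta)=p(\zeta)-\frac1{\nu^2}\sum_x\big|\bra xe^{-i\zeta H_0\tau_x}\ket0\big|^2 .
\end{equation}
Correctness implies $|\Gamma|\leq3\epsilon$ on $[-\zeta_0,\zeta_0]$. At $\zeta=1$ the particle follows the slice, so the sum equals $\ell$. Since $p\leq1$, we have $|\Gamma(1)|\geq1$. Both terms of $\Gamma$ are matrix elements of products of exponentials. They extend to entire functions, with
\begin{equation}
|\Gamma(\zeta)|\leq4e^{2\sigma|{\rm Im}\,\zeta|},\qquad\sigma=\|H_0\|\max(t_{\rm tot},T).
\end{equation}

Substitute $\zeta=\zeta_0(z+z^{-1})/2$. The circle $|z|=1$ maps onto $[-\zeta_0,\zeta_0]$, and $\zeta=1$ corresponds to a real $z=r$ with $1<r\leq2/\zeta_0$. On $|z|=r^2$ we have $|{\rm Im}\,\zeta|\leq2/\zeta_0$. Hadamard's three-circle theorem for the radii $1,r,r^2$ gives $1\leq12\epsilon\,e^{4\sigma/\zeta_0}$. Using $T\|H_0\|\leq\pi\ell$, we arrive at
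\begin{equation}
\max(t_{\rm tot},T)\geq\frac{T}{16\pi^2\ell^{5/2}}\,\ln\frac1{12\epsilon}.
\end{equation}
For $\epsilon$ below a constant depending on $\nu$, the right-hand side exceeds $T$ and so bounds $t_{\rm tot}$. This completes the proof. On the same instances, our protocol attains this scaling with $\nu=4\sqrt2$.

Two points delimit these results. The lower bound is a worst-case statement over unknown dynamics, and particular models may admit faster circuits. Also, the first result and Eq.~(\ref{curved}) apply to interacting systems if $x$ labels a configuration, but they assign a single time to each configuration. A boost that gives each of several interacting particles its own time is not covered.

In summary, mixing time with space does not prevent a change of frame inside a quantum simulator. Any such transformation can be applied to one copy of an unknown state, with optimal evolution time and, given a tight norm bound, a success probability within a constant of the physical limit. For lattice dynamics, that limit is independent of the system size on spacelike slices, and on a chain it can fall as the inverse size on timelike ones. This extends the embedding of reference frames from the Galileo group to Lorentz boosts and curved slices.

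\begin{thebibliography}{99}

\bibitem{Feynman} R. P. Feynman, Int. J. Theor. Phys. {\bf 21}, 467 (1982).

\bibitem{Lloyd} S. Lloyd, Science {\bf 273}, 1073 (1996).

\bibitem{Casanova} J. Casanova {\it et al.}, Phys. Rev. X {\bf 1}, 021018 (2011).

\bibitem{Zhang} X. Zhang {\it et al.}, Nat. Commun. {\bf 6}, 7917 (2015); arXiv:1409.3681.

\bibitem{AR} U. Alvarez-Rodriguez, J. Casanova, L. Lamata, and E. Solano, Phys. Rev. Lett. {\bf 111}, 090503 (2013); arXiv:1305.0506.

\bibitem{Cheng} X.-H. Cheng, U. Alvarez-Rodriguez, L. Lamata, X. Chen, and E. Solano, {\it Time and spatial parity operations with trapped ions}, arXiv:1501.07836.

\bibitem{Sabin} C. Sab\'{\i}n, {\it Quantum simulation of Rindler transformations}, arXiv:1707.05519.

\bibitem{Apadula} L. Apadula, E. Castro-Ruiz, and \v{C}. Brukner, {\it Quantum reference frames for Lorentz symmetry}, arXiv:2212.14081.

\bibitem{Arrighi} P. Arrighi, S. Facchini, and M. Forets, New J. Phys. {\bf 16}, 093007 (2014); arXiv:1404.4499.

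\bibitem{Berry} D. W. Berry, J. Phys. A {\bf 47}, 105301 (2014).

\bibitem{LowSu} G. H. Low and Y. Su, {\it Quantum linear system algorithm with optimal queries to initial state preparation}, arXiv:2410.18178.

\bibitem{DalzellSu} A. M. Dalzell and Y. Su, {\it Quantum oblique eigenprojection}, arXiv:2609.40254.

\bibitem{ChildsWiebe} A. M. Childs and N. Wiebe, Quantum Inf. Comput. {\bf 12}, 901 (2012).

\bibitem{GSLW} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe, {\it Quantum singular value transformation and beyond}, arXiv:1806.01838. Statement numbers refer to the arXiv version.

\bibitem{Lienert} M. Lienert and R. Tumulka, Lett. Math. Phys. {\bf 110}, 753 (2020).

\bibitem{VM} A. I. Virozub and V. I. Matsaev, Funct. Anal. Appl. {\bf 8}, 1 (1974).

\bibitem{Beals} R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, J. ACM {\bf 48}, 778 (2001).

\end{thebibliography}
\end{document}
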